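# The multiplicative chaos of the Brownian loop soup, by gluing loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aïdékon, Berestycki, Jego and Lupu constructed the multiplicative chaos of the planar Brownian loop soup. We give a short proof of their theorem, for all intensities and all subcritical thicknesses. The loops through a typical thick point can be glued into a single typical Brownian loop without changing the total occupation measure. This reduces the main estimate to a first moment calculation for one loop.

## 1. Introduction

Let $D\subset\mathbb C$ be a bounded simply connected domain and let $R_D(z)$ be its conformal radius at $z$. Fix $\theta>0$ and $a\in(0,2)$. Let $\mathcal L$ be a Brownian loop soup of intensity $\theta$ in $D$ [LW]. Give its loops independent uniform labels in $[0,1]$. The set $\mathcal L_K$ of *killed* loops consists of those whose label is less than $1-e^{-KT}$, where $T$ is the duration of the loop.

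A finite nonempty set $I$ of loops carries a measure $\mathcal M^I_a$, supported on the points that all loops of $I$ visit and jointly make $a$-thick. Its definition is recalled in Section 2. For a countable family $\mathcal C$ of loops, and for $K\ge e$, put
$$\mathcal M_a[\mathcal C]=\sum_{I\subset\mathcal C\text{ finite, nonempty}}\mathcal M_a^I,\qquad M_K=(\log K)^{-\theta}\,\mathcal M_a[\mathcal L_K].$$

**Theorem** ([ABJL, Theorem 1.1]). *As $K\to\infty$, $M_K$ converges weakly, in probability, to a random measure $\mathcal M_a=\mathcal M_{a,D}$ with the following properties.*

1. *For every nonempty open $A\subset D$, almost surely $0<\mathcal M_a(A)<\infty$. Moreover,*
$$\mathbb E\,\mathcal M_a(dz)=\frac{R_D(z)^a}{2^\theta a^{1-\theta}\Gamma(\theta)}\,dz.$$
2. *$\mathcal M_a$ is a measurable function of the collection of occupation measures of the loops. In particular, it depends neither on the labels nor on the order of the excursions of a loop from any point.*
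3. *If $\psi:D\to\tilde D$ is a conformal map onto a bounded domain, then $\psi_*\mathcal M_{a,D}$ has the law of $|(\psi^{-1})'|^{2+a}\mathcal M_{a,\tilde D}$.*
4. *Almost surely, the carrying dimension $\inf\{\dim_H A:\mathcal M_a(A)>0\}$ equals $2-a$.*

**Previous work.** The chaos of one Brownian path was constructed by Bass, Burdzy and Khoshnevisan [BBK] for $a<1/2$. Aïdékon, Hu and Shi [AHS] and Jego [J20] covered all $a<2$, and Jego [J23] treated finitely many paths.

The only proof of the Theorem known to me is that of [ABJL, Sections 3–8]. It computes the first moment through a hypergeometric differential equation and finds a martingale in $K$. It then compares this martingale with $M_K$ by proving equicontinuity in the thickness. That step needs the law of the soup seen from two thick points, Bessel asymptotics, large deviations for annulus crossings, and truncated second moments.

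**What is new.** The statement is known, and the contribution is the proof. It uses no two-point function, no barrier event and no continuity in the thickness, and it treats $a<1$ and $a\ge1$ alike. The new step is the gluing lemma (Lemma 2). It gives one estimate (Proposition 5), which yields both the convergence and the lower bound on the dimension.

The only results on chaos that we import concern finitely many paths. They are stated as (J1)–(J3) below. The first is needed to define $M_K$, the second is also the starting point of [ABJL], and the third concerns a single path. No result of [ABJL] is used. The other theorems of that paper, such as those on the free field and on random walks, are not treated here.

**Borrowed ideas.** Proving tightness under a rooted measure is the spine method of [LPP], used for Brownian chaos in [AHS]. Conditioning on a fine partition appears in [AHS, J23]. Lemma 1 and the mean of $M_K$ appear in [ABJL] with longer proofs, and the positivity argument is theirs.

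## 2. Finitely many loops

### Notation

Brownian motion has generator $\Delta$, so the Green function satisfies $G_V(x,y)\sim\frac1{2\pi}\log\frac1{|x-y|}$ near the diagonal. We represent a path by its occupation measure $\omega$. Its duration is then the mass $|\omega|$, its range is the support, and concatenation is addition. We write $\omega\subset V$ if the support lies in $V$, and $\Sigma I$ for the sum of a finite family $I$.

Let $\mu_V^{z,z}=\int_0^\infty p_V(t,z,z)\,\mathbb P^{z,z}_{V,t}\,dt$, where $p_V$ is the Dirichlet heat kernel and $\mathbb P^{z,z}_{V,t}$ is the law of the bridge in $V$. The loop measure is $\mu_V(d\omega)=|\omega|^{-1}\int_V\mu_V^{z,z}(d\omega)\,dz$. By invariance under rerooting,
$$\mu_V(d\omega)\,\omega(dz)=dz\,\mu_V^{z,z}(d\omega).\tag{1}$$
Both $\mu_V$ and $\mu_V^{z,z}$ are conformally invariant [LW]. The soup $\mathcal L$ is a Poisson process of intensity $\theta\mu_D$. We use the multivariate Mecke formula [LP, Chapter 4] throughout.

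For $V$ bounded and simply connected, let $\xi_\rho^{z,V}$ be the sum of the atoms of a Poisson process of intensity $2\pi\rho\,\mu_V^{z,z}$. Its mean is $2\pi\rho\,G_V(z,y)^2dy$. When independent such variables are added, their parameters $\rho$ add. Put
$$\Lambda_\rho^{z,V}=\rho^{-1}R_V(z)^\rho\,\mathrm{Law}(\xi_\rho^{z,V}).$$
If $z\in V\subset W$, then $2\pi\mu_W^{z,z}(\omega\not\subset V)=2\pi(G_W-G_V)(z,z)=\log (R_W(z)/R_V(z))$. Hence
$$\Lambda_\rho^{z,V}=\mathbf 1_{\{\omega\subset V\}}\,\Lambda_\rho^{z,W}.\tag{2}$$

We omit the domain from the notation when it is $D$. The simplex $E_n(\rho)=\{\mathbf a\in(0,\infty)^n:\sum a_i=\rho\}$ carries the measure $d\mathbf a=da_1\cdots da_{n-1}$, which is a unit mass when $n=1$.

### The input

Let
$$L_{z,\varepsilon}(\omega)=\liminf_{k\to\infty}\tfrac k2\,\omega\{y:\big||y-z|-\varepsilon\big|\le 1/k\}$$
be the local time of a circle. For Brownian paths this is a true limit [J20, Proposition 1.1], so it is additive. Put
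$$g_{\rho,\varepsilon}(z,\omega)=|\log\varepsilon|\,\varepsilon^{-\rho}\,\mathbf 1\{L_{z,\varepsilon}(\omega)\ge\rho\,\varepsilon\log^2\varepsilon\}.$$

Let $I=(\omega_1,\dots,\omega_n)$ be independent paths. Suppose $\omega_i$ has the law $P_i$ of Brownian motion started inside a rectangle $V_i$ and conditioned to exit at a given point of a side. The exit points are assumed distinct. Define $P_i^z$ by
$$P_i(d\omega)\,\omega(dz)=dz\,P_i^z(d\omega).$$
By the Markov property, $P_i^z$ is the mean occupation density at $z$ times the law of a path from the starting point to $z$ followed by an independent path from $z$ to the exit point.

The following results are from [J23, §§1.2 and 1.4], written in our normalisation. There $L_{z,\varepsilon}(\omega_i)$ is set to zero when the disc is not contained in $V_i$, a convention that does not affect the local statements used below.

**(J1)** For $\rho<2$ and $\mathbf a\in E_n(\rho)$, the weak limits in probability
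$$\mathcal M^I_{\mathbf a}=\lim_{\varepsilon\to0}\prod_i g_{a_i,\varepsilon}(z,\omega_i)\,dz,\qquad \mathcal M^I_\rho=\lim_{\varepsilon\to0}\mathbf 1\{L_{z,\varepsilon}(\omega_i)>0\ \forall i\}\,g_{\rho,\varepsilon}(z,\Sigma I)\,dz$$
exist. The first has a version measurable in $\mathbf a$, and $\mathcal M^I_\rho=\int_{E_n(\rho)}\mathcal M^I_{\mathbf a}\,d\mathbf a$.

**(J2)** For measurable $F\ge0$, with independent $\xi$'s,
$$\mathbb E\int F(z,I)\,\mathcal M^I_{\mathbf a}(dz)=\int_{\bigcap V_i}dz\int\prod_i 2\pi R_{V_i}(z)^{a_i}P_i^z(d\omega_i)\ \mathbb E\,F\big(z,(\omega_i+\xi_{a_i}^{z,V_i})_i\big).$$

**(J3)** For one path $\omega$, almost surely $\mathcal M_a^\omega$ charges no Borel set of Hausdorff dimension less than $2-a$.

### From paths to loops

Fix an open axis-parallel square $S\supset\overline D$. For a loop $\omega$ in $S$, let $S_\omega$ be the part of $S$ strictly above the lowest point of $\omega$. Start the loop at that point. Let $\omega^\delta$ be the part of the loop after it has first risen by $\delta$, with $\omega^\delta=0$ if it never does.

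Given the initial piece, $\omega^\delta$ is a conditioned Brownian motion in the rectangle $S_\omega$. This follows from [LW, Proposition 7] and the Markov property. As in [ABJL], for $\mu_S^{\otimes n}$-a.e. $I$ we define $\mathcal M^I_{\mathbf a}$ and $\mathcal M^I_\rho$ as the increasing limits, as $\delta\downarrow0$, of the measures associated with $(\omega_i^\delta)_i$. The integral identity in (J1), and (J3), pass to the limit.

Let $H(I)$ be the union of the horizontal lines through the lowest points of the loops of $I$. Given the initial pieces, the measures associated with $(\omega_i^\delta)_i$ have absolutely continuous means. So the limits do not charge $H(I)$.

Near any point outside $H(I)$, we have $\omega_i^\delta=\omega_i$ for small $\delta$. Thus the limits in (J1) hold for the whole loops, vaguely on $\mathbb C\setminus H(I)$, in measure for any finite measure equivalent to $\mu_S^{\otimes n}$. In particular, the chaos measures are functions of the occupation measures.

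We fix symmetric versions, jointly Borel in $(\mathbf a,I)$, and define $\mathcal M_\rho[\mathcal C]$ as in the introduction.

**Lemma 1.** *If $\sum a_i<2$, then*
$$\mu^{\otimes n}(dI)\,\mathcal M^I_{\mathbf a}(dz)=\mathbf 1_D(z)\,dz\,\prod_{i=1}^n\Lambda^z_{a_i}(d\omega_i).$$

*Proof.* By (2), it suffices to prove this with $S$ in place of $D$. Since $\omega^\delta\uparrow\omega$, (1) gives $\mu_S(d\omega)\,\omega^\delta(dz)=dz\,\mu^z_\delta(d\omega)$, where $\mu_\delta^z\uparrow\mu_S^{z,z}$ for a.e. $z$.

Apply (J2) conditionally on the initial pieces, and integrate over these pieces. This replaces $P_i^z$ by $\mu_\delta^z$ and $V_i$ by $S_{\omega_i}$. By monotone convergence, the claimed formula holds with $\Lambda_\rho^{z,S}$ replaced by the measure
$$f\mapsto 2\pi\int\mu_S^{z,z}(de)\,R_{S_e}(z)^\rho\,\mathbb E f(e+\xi_\rho^{z,S_e}).$$
By (2), this equals
$$\frac{R_S(z)^\rho}{\rho}\int2\pi\rho\,\mu_S^{z,z}(de)\ \mathbb E\big[f(e+\xi_\rho^{z,S});\ \xi_\rho^{z,S}\subset S_e\big].$$
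By Mecke's formula, the last integral is the expectation of $f(\xi_\rho^{z,S})$ times the number of atoms that descend strictly lower than all the others. This number is almost surely one. Indeed, the lowest heights of the atoms form a Poisson process on $(-\infty,\operatorname{Im}z)$ whose intensity is diffuse, infinite, and finite away from $\operatorname{Im}z$. ∎

Lemma 1 determines $\mathcal M^I_{\mathbf a}$ for a.e. $I$. It also shows that this measure is carried by the intersection of the ranges of the loops of $I$. The case $n=1$ gives a transfer principle:

**(T)** *A property of $(z,\omega)$ that holds for $\mu$-a.e. $\omega$ and $\mathcal M_a^\omega$-a.e. $z$ holds almost surely for $(z,\xi_a^z)$, for Lebesgue-a.e. $z\in D$.*

In the next lemma, $\{\Sigma I\}$ is a family consisting of one loop.

**Lemma 2 (Gluing).** *Let $n\ge1$ and $m\ge0$. For $\mu^{\otimes n}$-a.e. $I$ with $\mathcal M_a^I\ne0$, and $\mu^{\otimes m}$-a.e. $J$,*
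$$\mathcal M_a[I\cup J]\le\mathcal M_a[\{\Sigma I\}\cup J].$$

*Proof.* Let $\mathcal C$ be a finite family distributed according to a power of $\mu$. For nonempty $I'\subset\mathcal C$, let $\mathcal M^{I'}_{a,\varepsilon}$ be the approximation of $\mathcal M^{I'}_a$ in (J1).

Let $\omega\in\mathcal C\setminus I'$. Its range and its horizontal line have zero area, and $\mathcal M_a^{I'}$ has absolutely continuous mean. By Fubini, $\mathcal M_a^{I'}$ charges neither set.

The difference
$$\sum_{I'}\mathcal M^{I'}_{a,\varepsilon}(dz)-g_{a,\varepsilon}(z,\Sigma\mathcal C)\,dz$$
is nonnegative. It is at most the sum, over $I'$ and $\omega\in\mathcal C\setminus I'$, of the restriction of $\mathcal M^{I'}_{a,\varepsilon}$ to the closed $\varepsilon$-neighbourhood of the range of $\omega$. By the portmanteau theorem, it tends to zero vaguely off $H(\mathcal C)$, in measure.

A diagonal extraction now gives a deterministic sequence $\varepsilon_k\to0$ such that almost every finite family $\mathcal C$, of any size, is *regular* in the following sense:
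$$g_{a,\varepsilon_k}(z,\Sigma\mathcal C)\,dz\to\mathcal M_a[\mathcal C]\ \text{ vaguely off }H(\mathcal C),\qquad \mathcal M_a[\mathcal C](H(\mathcal C))=0.$$

The families $I\cup J$ and $\{\Sigma I\}\cup J$ have the same sum, and the lines of the second are among those of the first. If both families are regular, their measures agree off $H(I\cup J)$, and the first measure does not charge $H(I\cup J)$. This gives the inequality.

It remains to see that the second family is regular. There is a $\mu$-null set $B$ such that, for $\omega\notin B$, the family $\{\omega\}\cup J$ is regular for a.e. $J$. By (T), $\mathbb P(\xi_a^z\in B)=0$ for a.e. $z$. For $\mathbf a\in E_n(a)$, a sum of independent variables $\xi^z_{a_i}$ has the law of $\xi_a^z$. So Lemma 1 gives
$$\int\mu^{\otimes n}(dI)\,\mathcal M_a^I(D)\,\mathbf 1\{\Sigma I\in B\}=0.\qquad∎$$

## 3. First moments

From now on, $C$ denotes constants depending only on $D,\theta,a$, and $\beta=\min(\theta,1)$. Let $U\subset D$ be an open set with simply connected components. Objects indexed by $z$ and $U$ refer to the component containing $z$, and vanish if $z\notin U$.

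Mark each atom $e$ of the Poisson process defining $\xi_\rho^{z,U}$ independently, with probability $1-e^{-K|e|}$. The number $N$ of marked atoms is Poisson with mean $\rho\,c_K$, where
$$c_K=2\pi\int_0^\infty(1-e^{-Kt})\,p_U(t,z,z)\,dt.$$
Put $w(0)=0$ and $w(k)=\Gamma(k+\theta)/(\Gamma(\theta)\Gamma(k))$ for $k\ge1$.

**Lemma 3.** *For measurable $F\ge0$,*
$$\sum_{n\ge1}\frac{\theta^n}{n!}\int_{E_n(\rho)}d\mathbf a\int F\Big(\sum_i\omega_i\Big)\prod_i(1-e^{-K|\omega_i|})\,\Lambda^{z,U}_{a_i}(d\omega_i)=\frac{R_U(z)^\rho}{\rho}\,\mathbb E\big[w(N)F(\xi_\rho^{z,U})\big].$$

*Proof.* The factor $1-e^{-K|\omega_i|}$ is the conditional probability that the $i$-th Poisson process has a marked atom. The superposition of the $n$ marked processes is the marked process with parameter $\rho$. Given the superposition, the numbers of marked atoms in the $n$ processes are multinomial with parameters $N$ and $(a_i/\rho)_i$.

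So on $\{N=k\}$, for $k\ge 1$, the quantity $R_U(z)^\rho F(\xi_\rho^{z,U})$ receives the weight
$$\sum_{n\ge1}\frac{\theta^n}{n!}\sum_{\substack{k_i\ge1\\ \sum k_i=k}}k!\int_{E_n(\rho)}\prod_i\frac{(a_i/\rho)^{k_i}}{a_i\,k_i!}\,d\mathbf a=\frac k\rho\sum_{n\ge1}\frac{\theta^n}{n!}\sum_{\substack{k_i\ge1\\ \sum k_i=k}}\frac1{k_1\cdots k_n},$$
by Dirichlet's integral. The last double sum is the coefficient of $x^k$ in $\exp(\theta\sum_{j\ge1}x^j/j)=(1-x)^{-\theta}$. The weight is therefore $w(k)/\rho$. On $\{N=0\}$ it is zero. ∎

Let $h_K^U(z,\rho)$ be $(\log K)^{-\theta}$ times the quantity in Lemma 3 with $F=1$.

We have $p_U(t,z,z)\le\min(1/(4\pi t),C/t^2)$, and $p_U(t,z,z)\sim1/(4\pi t)$ as $t\to0$. Hence $c_K\le C\log K$, and $c_K\sim\frac12\log K$ for $z\in U$. In particular, $N/\log K\to\rho/2$ in every $L^p$ with $p<\infty$.

Also $w(k)\sim k^\theta/\Gamma(\theta)$, and a Poisson variable of mean $u$ has $p$-th moment $O(u^{\min(p,1)}+u^p)$. It follows that, for $0<\rho\le a$,
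$$h_K^U(z,\rho)\le C\rho^{\beta-1},\qquad \mathbb E\,w(N)^2\le C(\log K)^{2\theta},\tag{3}$$
$$h_K^U(z,\rho)\xrightarrow[K\to\infty]{}h^U(z,\rho):=\frac{\rho^{\theta-1}R_U(z)^\rho}{2^\theta\Gamma(\theta)}.\tag{4}$$

**Corollary 4.** (a) *Let $F$ be measurable with values in $[0,1]$, possibly depending on the labels. With $\xi_a^z$ independent of $\mathcal L$,*
$$(\log K)^{-\theta}\,\mathbb E\sum_{I\subset\mathcal L_K}\int F(z,\Sigma I,\mathcal L\setminus I)\,\mathcal M_a^I(dz)\le C\int_D\big(\mathbb E\,F(z,\xi_a^z,\mathcal L)\big)^{1/2}dz.$$

(b) *Let $\mathcal L_K^U$ be the set of killed loops contained in $U$. For $n\ge0$ and $\mu^{\otimes n}$-a.e. family $\mathcal C$,*
$$\frac{\mathbb E\,\mathcal M_a[\mathcal C\cup\mathcal L_K^U](dz)}{(\log K)^\theta}=h_K^U(z,a)\,dz+\int_0^a h_K^U(z,a-\rho)\,\mathcal M_\rho[\mathcal C](dz)\,d\rho+\frac{\mathcal M_a[\mathcal C](dz)}{(\log K)^\theta}.$$
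*In particular, $\mathbb E M_K(dz)=h_K^D(z,a)\,dz\le C\,dz$.*

*Proof.* (a) By Mecke's formula and Lemmas 1 and 3, the left side equals
$$(\log K)^{-\theta}\int_D a^{-1}R_D(z)^a\,\mathbb E[w(N)F(z,\xi_a^z,\mathcal L)]\,dz.$$
Apply Cauchy–Schwarz and (3).

(b) Put $q(J)=\prod_{\omega\in J}(1-e^{-K|\omega|})$. For a.e. $I$,
$$\int\mu_U^{\otimes m}(dJ)\,q(J)\,\mathcal M^{(I,J)}_{(\mathbf a,\mathbf b)}(dz)=\mathcal M^I_{\mathbf a}(dz)\int q\ d\big(\textstyle\bigotimes_j\Lambda^{z,U}_{b_j}\big).$$
Indeed, by Lemma 1 and (2), the two sides agree after multiplication by the intensity of $I$.

Integrate this over $\mathbf a$ with sum $\rho$, over $\mathbf b$ with sum $a-\rho$, and over $\rho\in(0,a)$. Then sum over $I\subset\mathcal C$, and over $m\geq1$ with weights $\theta^m/m!$. By Mecke's formula and Lemma 3, the subsets meeting both $\mathcal C$ and $\mathcal L_K^U$ contribute the middle term. The subsets of $\mathcal L_K^U$ contribute the first term in the same way, and the subsets of $\mathcal C$ contribute the last. ∎

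By monotone convergence, (b) extends to any countable $\mathcal C$ whose finite subfamilies avoid the exceptional null sets. Almost surely, this covers every subfamily of a loop soup.

## 4. The main estimate

Fix $s\in(0,2-a)$, and write
$$\Phi\nu(z)=\int|y-z|^{-s}\,\nu(dy).$$
If $\nu$ is a finite measure, then $\dim_H\{\Phi\nu=\infty\}\le s$. Otherwise, Frostman's lemma would give a probability measure $\sigma$ on this set with $\Phi\sigma$ bounded, and then $\infty=\int\Phi\nu\,d\sigma=\int\Phi\sigma\,d\nu<\infty$.

**Proposition 5.** *As $\lambda\to\infty$,*
$$\epsilon(\lambda):=\sup_{K\ge e}\mathbb E\,M_K\big(\{z:\Phi M_K(z)>\lambda\}\big)\longrightarrow0.$$

*Proof.* For one loop $\omega$, define
$$\nu_\omega=\mathbf 1_D\,dz+\mathcal M_a^\omega+\int_0^a(a-\rho)^{\beta-1}\mathcal M_\rho^\omega\,d\rho.$$
By Lemma 1, for all $\rho\le a$,
$$\int\mu(d\omega)\,|\omega|\,\mathcal M_\rho^\omega(D)=2\pi\iint R_D(z)^\rho\,G_D(z,y)^2\,dy\,dz\le C.$$
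So $\nu_\omega$ is finite for $\mu$-a.e. $\omega$. By (J3), $\mathcal M_a^\omega$ does not charge $\{\Phi\nu_\omega=\infty\}$. By (T),
$$\Phi\nu_{\xi_a^z}(z)<\infty\quad\text{almost surely, for a.e. }z\in D.\tag{5}$$

Put $M_K^{\omega}=(\log K)^{-\theta}\mathcal M_a[\{\omega\}\cup\mathcal L_K]$ and
$$F(z,\omega,\mathcal L)=\mathbf 1\{\Phi M_K^\omega(z)>\lambda\}.$$
Apply Lemma 2 with finite sets $J$ increasing to $\mathcal L_K\setminus I$. Almost surely, for every finite $I\subset\mathcal L_K$ with $\mathcal M_a^I\neq0$ and every $z$, we get
$$\mathbf 1\{\Phi M_K(z)>\lambda\}\le F(z,\Sigma I,\mathcal L\setminus I).$$

By Corollary 4(b) and (3), $\mathbb E M_K^\omega\le C\nu_\omega$ as measures, for $\mu$-a.e. $\omega$. By (T), we may use this conditionally on $\omega=\xi_a^z$. Corollary 4(a) and the conditional Markov inequality now give
$$\mathbb E\,M_K(\{\Phi M_K>\lambda\})\le C\int_D\Big(\mathbb E\min\big(1,\ C\lambda^{-1}\Phi\nu_{\xi_a^z}(z)\big)\Big)^{1/2}dz.$$
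The right side does not depend on $K$. It tends to zero by (5) and dominated convergence. ∎

## 5. Convergence and properties 1–3

Call an open set $U\subset D$ a *$\delta$-tiling* if $D\setminus U$ has zero area and the components of $U$ are simply connected with diameter at most $\delta$. For example, take the interiors of the maximal dyadic squares that have diameter at most $\delta$ and closure in $D$.

Let $\mathcal B$ be the set of loops of $\mathcal L$ not contained in $U$. Let $\mathcal F_U$ be generated by these loops and their labels. Let $f$ be Borel with $|f|\le1$.

**Step 1: $M_K(f)$ is close to its conditional mean.** Almost surely, $M_K$ is carried by $U$. Its restriction to a component $Q$ depends only on $\mathcal F_U$ and the labelled loops inside $Q$. These restrictions are therefore conditionally independent given $\mathcal F_U$. Put
$$Z_Q=M_K(f\mathbf 1_Q)\,\mathbf 1\{M_K(Q)\le\delta^{s/2}\}.$$
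If $M_K(Q)>\delta^{s/2}$, then $\Phi M_K>\delta^{-s/2}$ on $Q$. Hence
$$\mathbb E\Big|M_K(f)-\sum_QZ_Q\Big|\le\epsilon(\delta^{-s/2}).$$
By conditional independence,
$$\mathbb E\operatorname{Var}\Big(\sum_QZ_Q\,\Big|\,\mathcal F_U\Big)\le\sum_Q\mathbb EZ_Q^2\le\delta^{s/2}\,\mathbb EM_K(D)\le C\delta^{s/2}.$$
Thus, for every $K$ and every $\delta$-tiling,
$$\mathbb E\big|M_K(f)-\mathbb E[M_K(f)\mid\mathcal F_U]\big|\le\eta(\delta):=2\epsilon(\delta^{-s/2})+C\delta^{s/4}.\tag{6}$$
By Proposition 5, $\eta(\delta)\to0$ as $\delta\to0$.

**Step 2: the conditional mean converges.** It is given by Corollary 4(b) with $\mathcal C=\mathcal B\cap\mathcal L_K$. We claim that $\mathbb E[M_K(f)\mid\mathcal F_U]\to m_U(f)$ in $L^1$, where
$$m_U(dz)=h^U(z,a)\,dz+\int_0^ah^U(z,a-\rho)\,\mathcal M_\rho[\mathcal B](dz)\,d\rho.\tag{7}$$

First suppose that $f$ vanishes outside a compact set $A\subset U$. By (2),
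$$\Lambda_b^z(\omega\not\subset U)=\frac{R_D(z)^b-R_U(z)^b}{b}\le C_A\qquad(z\in A,\ 0<b\le a).$$
So Mecke's formula and Lemma 1 give
$$\sup_{\rho\le a}\mathbb E\,\mathcal M_\rho[\mathcal B](A)\le C\sum_{n\ge1}\frac{(\theta C_A)^na^{n-1}}{n!\,(n-1)!}<\infty.$$
Since $\mathcal M_\rho[\mathcal B\cap\mathcal L_K]\uparrow\mathcal M_\rho[\mathcal B]$, the claim follows from (3), (4) and dominated convergence.

This also shows that $\mathbb E m_U\le C\,dz$, because $\mathbb EM_K\le C\,dz$. As $D\setminus A$ can have arbitrarily small area, the claim extends to all $f$.

**Step 3: convergence.** By Steps 1 and 2,
$$\limsup_{K\to\infty}\mathbb E|M_K(f)-m_U(f)|\le\eta(\delta).$$
As $\delta$ is arbitrary, $M_K(f)$ is Cauchy in $L^1$. Apply this to a countable dense subset of $C(\overline D)$. It follows that $M_K$ converges weakly, in probability, to a finite measure $\mathcal M_a$ on $\overline D$.

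By (3) and (4), $\mathbb E\mathcal M_a(dz)=\mathbf 1_D\,h^D(z,a)\,dz$, which is the formula in property 1. In particular $\mathcal M_a(\partial D)=0$, so the convergence also holds weakly on $D$.

All the mean measures are bounded by $C\,dz$. Approximating $f$ in $L^1(dz)$ by continuous functions, we get $M_K(f)\to\mathcal M_a(f)$ in $L^1$ for every bounded Borel $f$. For $|f|\le1$ and every $\delta$-tiling $U$, we conclude that
$$\mathbb E|\mathcal M_a(f)-m_U(f)|\le\eta(\delta).\tag{8}$$

**Measurability.** The measure $m_U$ is a function of the unlabelled occupation measures of the loops. So (8) proves property 2.

**Conformal covariance.** The image of a loop under $\psi$, with the Brownian time change, is $\Psi\omega=\psi_*(|\psi'|^2\omega)$. The map $\Psi$ sends $\mu_D$ to $\mu_{\tilde D}$, and $\mu_D^{z,z}$ to $\mu_{\tilde D}^{\psi(z),\psi(z)}$. Also $R_{\tilde D}(\psi(z))=|\psi'(z)|R_D(z)$.

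Since Lemma 1 determines the chaos, a change of variables gives
$$\mathcal M_{\mathbf a}^{\Psi I}=\psi_*\big(|\psi'|^{2+\sum a_i}\mathcal M^I_{\mathbf a}\big)\quad\text{for a.e. }I.$$
By (7), the measure $m_{\psi(U)}$ built from the soup $\Psi\mathcal L$ therefore equals $\psi_*(|\psi'|^{2+a}m_U)$.

Choose the dyadic squares forming $U$ so that their images also have diameter at most $\delta$. Apply (8) in both domains to compactly supported test functions, and let $\delta\to0$. We obtain $\mathcal M_{a,\tilde D}=\psi_*(|\psi'|^{2+a}\mathcal M_{a,D})$ almost surely, where the left side is built from $\Psi\mathcal L$. This is property 3.

**Positivity.** For an open square $Q\subset D$, build $\mathcal M_{a,Q}$ from the loops inside $Q$. Then $\mathcal M_{a,Q}\le\mathcal M_{a,D}$, since the corresponding inequality holds for each $K$.

By property 3, $p=\mathbb P(\mathcal M_{a,Q}=0)$ does not depend on $Q$. Two disjoint subsquares of $Q$ carry independent soups, so $p\le p^2$. The mean of $\mathcal M_{a,Q}$ is nonzero, so $p<1$, and hence $p=0$. Every nonempty open set contains a square, which completes property 1.

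## 6. The dimension

**Lower bound.** The functional $\nu\mapsto\nu(\{\Phi\nu>\lambda\})$ is lower semicontinuous for weak convergence on $\overline D$. To see this, let $\Phi_j$ have kernel $\min(j,|y-z|^{-s})$, and let $\nu_k\to\nu$. Then $\Phi_j\nu_k\to\Phi_j\nu$ uniformly. So the open set $\{\Phi_j\nu>\lambda+1/j\}$ is eventually contained in $\{\Phi\nu_k>\lambda\}$. Apply the portmanteau theorem and let $j\to\infty$.

Fatou's lemma and Proposition 5 now give $\mathbb E\,\mathcal M_a(\{\Phi\mathcal M_a>\lambda\})\le\epsilon(\lambda)$. So, almost surely, $\Phi\mathcal M_a$ is finite $\mathcal M_a$-almost everywhere.

If $\mathcal M_a(A)>0$, then for large $\lambda$ the restriction of $\mathcal M_a$ to $A\cap\{\Phi\mathcal M_a\le\lambda\}$ is nonzero and has finite $s$-energy. Hence $\dim_HA\ge s$. Let $s\uparrow2-a$ along a sequence.

**Upper bound.** We cover $\mathcal M_a$ by squares in which the centred occupation field of [LJ] is large.

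Let $Q$ be a half-open dyadic square of side $r=2^{-n}$ that meets $D$, and put $t=\log(1/r)$. Let $G_Q$ be the operator on $L^2(Q)$ with kernel $G_D$. Since $G_D(x,y)\le\frac1{2\pi}\log(\operatorname{diam}D/|x-y|)$, its Hilbert–Schmidt norm is at most
$$\sigma_n=r^2(t+C)/(2\pi).$$
Put $X_Q(\omega)=\omega(Q)/\sigma_n$. By (1) and the Markov property, for $k\ge2$,
$$\int X_Q^k\,d\mu=(k-1)!\,\sigma_n^{-k}\operatorname{tr}G_Q^k\le(k-1)!.$$

Define the compensated sum
$$Y_Q(\mathcal L)=\liminf_{j\to\infty}\Big(\sum_{\omega\in\mathcal L,\,|\omega|>1/j}X_Q(\omega)-\theta\int_{|\omega|>1/j}X_Q\,d\mu\Big).$$
It is the limit of an $L^2$-bounded martingale, and $\mathbb EY_Q^2\le\theta$. For $0<u<1$, the exponential formula for Poisson processes and Fatou's lemma give
$$\mathbb Ee^{uY_Q}\le\exp\Big(\theta\sum_{k\ge2}u^k/k\Big)\le(1-u)^{-\theta}.$$

Fix $b\in(0,a)$. Let $T_n$ be the union of the squares of side $2^{-n}$ with $Y_Q>bt$. For every $u\in(0,1)$, the expected number of these squares is $O(r^{-2+ub})$. Covering by them shows that, almost surely,
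$$\dim_H\big(\limsup_nT_n\big)\le2-b.$$

It remains to show that $\limsup_nT_n$ carries $\mathcal M_a$. Let $Q(z)$ be the square of side $2^{-n}$ containing $z$. For finite $I\subset\mathcal L$, we have $Y_Q(\mathcal L)=Y_Q(\mathcal L\setminus I)+X_Q(\Sigma I)$. Apply Corollary 4(a) and let $K\to\infty$, using that $M_K(Q)\to\mathcal M_a(Q)$ in $L^1$. This gives
$$\mathbb E\,\mathcal M_a(D\setminus T_n)\le C\int_D\mathbb P\big(Y_{Q(z)}(\mathcal L)+X_{Q(z)}(\xi_a^z)\le bt\big)^{1/2}dz.\tag{9}$$

Fix $z\in D$, and write $Q=Q(z)$ and $v=G_D(z,\cdot)|_Q$. As $n\to\infty$,
$$\mathbb EX_Q(\xi_a^z)=\frac{2\pi a\,\|v\|_2^2}{\sigma_n}\sim at,\qquad \operatorname{Var}X_Q(\xi_a^z)=\frac{4\pi a\,\langle v,G_Qv\rangle}{\sigma_n^2}\le2\,\mathbb EX_Q(\xi_a^z).$$
Since $b<a$ and $\mathbb EY_Q^2\le\theta$, Chebyshev's inequality shows that the integrand in (9) tends to zero. Hence $\mathbb E\,\mathcal M_a(D\setminus T_n)\to0$. By Fatou's lemma, $\mathcal M_a$ is almost surely carried by $\limsup_nT_n$.

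Letting $b\uparrow a$ along a sequence, we find that $\mathcal M_a$ is carried by a set of dimension at most $2-a$. Since $\mathcal M_a\ne0$ almost surely, property 4 follows. This completes the proof of the Theorem. ∎
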